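# Interacting urns with arbitrary monotone reinforcement: convergence, possible limits and sharp synchronization thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crimaldi, Louis and Minelli proved that mean-field reinforced processes with a $C^1$ reinforcement function converge almost surely, provided there are finitely many equilibria. We prove almost sure convergence to a single point for arbitrary nondecreasing reinforcement functions, even discontinuous ones, on any strongly connected network and with no assumption on the equilibria. In the $C^1$ case we determine exactly which interior points lie in the support of the limit, including degenerate equilibria. This gives a necessary and sufficient condition for synchronization, and sharp thresholds for the symmetric logit and majority models for every number of agents.

## 1. Introduction

### 1.1 The model

Fix $N\ge2$ and let $K=[0,1]^N$. Inequalities, $\limsup$ and $\liminf$ of vectors are coordinatewise, and $x\ll y$ means $x_h<y_h$ for every $h$. A scalar added to or compared with a vector stands for that multiple of $\mathbf 1=(1,\dots,1)$. Put $|x|=\max_h|x_h|$, $\sigma(x)=\sum_hx_h$ and $\bar x=\sigma(x)/N$.

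Let $p:K\to K$ be Borel, and let $r_n\in(0,1)$ satisfy $nr_n\to1$. Starting from a random $Z_0\in K$, set
$$Z_{n+1}=(1-r_n)Z_n+r_nI_{n+1},$$
where, given the past, the $I_{n+1,h}$ are independent Bernoulli variables with means $p_h(Z_n)$. An *equilibrium* is a zero of $F(z)=p(z)-z$. The system *synchronizes* if all coordinates converge to the same limit.

The interacting model of Crimaldi, Louis and Minelli [CLM] is
$$p_h(z)=\alpha\bar z+\beta q+\rho f(z_h),\tag{1}$$
where $\alpha>0$, $\beta\ge0$, $\rho=1-\alpha-\beta>0$, $q\in(0,1]$, and $f:[0,1]\to[0,1]$ is increasing and $C^1$. (They also allow $\alpha=0$, which gives non-interacting one-dimensional urns.)

Our standing assumption is:

**(H)** There is an irreducible nonnegative matrix $A$ such that $p(y)-p(x)\ge A(y-x)$ whenever $x\le y$.

This holds for (1). More generally it holds for
$$p_h(z)=\alpha(Wz)_h+\beta q_h+\rho f_h(z_h),$$
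where $W$ is any irreducible stochastic matrix and the $f_h:[0,1]\to[0,1]$ are any nondecreasing functions.

Assumption (H) implies
$$Az\le p(z)\le \mathbf 1-A(\mathbf 1-z).\tag{2}$$
By irreducibility, $p$ therefore maps the open cube into itself, and every equilibrium other than $\mathbf 0$ and $\mathbf 1$ is interior.

### 1.2 Previous results

For (1), [CLM, Theorem 2.1] proves almost sure convergence when the equilibrium set is finite. That paper also gives sufficient conditions for synchronization, and it excludes linearly unstable limits when $0<f(0)$ and $f(1)<1$. Its acknowledgments mention discontinuous $f$ as a possible extension. Linear reinforcement on networks is treated in [ACG].

The strongest general result I know is due to Benaïm and Faure [BF, Section 4], extending [B2]. For a $C^1$ cooperative irreducible dissipative vector field, steps $1/n$ and nondegenerate noise, the limit set is almost surely an ordered arc of equilibria that are not linearly unstable. They obtain convergence to a point when the field is real analytic. For gradient fields, convergence to a point is also known under Łojasiewicz-type hypotheses [B3]. Attainable attractors are approached with positive probability [B1]. These results require differentiability, and they do not classify the equilibria whose leading eigenvalue is zero.

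For a single urn, convergence for continuous urn functions and the roles of upcrossings and downcrossings are due to Hill, Lane and Sudderth [HLS]. Touchpoints were treated by Pemantle [P]. For a different model, two urns with power reinforcement, Xia [X] recently found the sharp threshold for domination, building on Qin [Q].

### 1.3 New results

**Theorem 1.** *Under (H), $Z_n$ converges almost surely to a random point $Z_\infty$, and $n^{-1}\sum_{k\le n}I_k\to Z_\infty$. Almost surely, if $p$ is continuous at $Z_\infty$, then $Z_\infty$ is an equilibrium.*

No continuity, gradient structure or condition on the equilibria is assumed, and the noise may degenerate on the boundary.

Now let $p$ be $C^1$ and let $z^*$ be an interior equilibrium. Since $Dp\ge A$, Perron–Frobenius shows that $DF(z^*)$ has a simple real eigenvalue $\lambda$ exceeding the real parts of all the others. It has right and left eigenvectors $v,\ell\gg0$, which we normalize by $\ell\cdot v=1$.

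If $\lambda=0$, the range of $DF(z^*)$ is $\ell^\perp$, which does not contain $\mathbf 1$. By the implicit function theorem, the set $\{z:F(z)\in\mathbb R\mathbf 1\}$ is then, near $z^*$, a $C^1$ curve $\Gamma$ with
$$\Gamma(0)=z^*,\qquad \Gamma'(0)=v,\qquad F(\Gamma(s))=\psi(s)\mathbf 1 .$$
A zero $s^*$ of a real function $\psi$ is an *upcrossing* if $(s-s^*)\psi(s)>0$ for all $s\neq s^*$ near $s^*$. Call $z^*$ **repelling** if $\lambda>0$, or if $\lambda=0$ and $0$ is an upcrossing of $\psi$.

**Theorem 2.** *Assume (H) and $p\in C^1(K)$. Exclude the trivial case in which $Z_0$ is almost surely an equilibrium belonging to $\{\mathbf 0,\mathbf 1\}$. Then an interior point lies in the support of the law of $Z_\infty$ if and only if it is a non-repelling equilibrium. In particular, the system synchronizes almost surely if and only if every off-diagonal equilibrium is repelling.*

We do not classify the two corners, which are irrelevant to synchronization. The trivial initial condition is also excluded in the next two statements.

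**Corollary 3.** *In model (1), put $g(x)=x-\beta q-\rho f(x)$. An interior point $z$ lies in the support of $Z_\infty$ if and only if both of the following hold:*

1. *$g(z_h)=\alpha\bar z$ and $g'(z_h)>0$ for all $h$;*
2. *$\alpha\bar z$ is not an upcrossing of $\Psi(s)=\frac\alpha N\sum_hG_h(s)-s$, where $G_h$ is the local inverse of $g$ at $z_h$.*

The two sigmoid examples of [CLM], in their symmetric form, are
$$f_{\rm Tech}(x)=1-\theta+(2\theta-1)(3x^2-2x^3),\qquad \tfrac12<\theta<1,$$
$$f_{\rm LogP}(x)=\big(1+e^{-\theta(x-1/2)}\big)^{-1},\qquad\theta>0,$$
with $\beta=0$ or $q=1/2$. Put $J=\rho f'(1/2)$. For these models, [CLM] proves almost sure synchronization when $J\le1$. We settle the remaining range.

For $J>1$, define, respectively,
$$g_J(u)=u-J(u-u^3/3)\qquad\text{or}\qquad g_J(u)=u-\tanh(Ju).$$
Let $u_1$ be the positive critical point of $g_J$, let $s_1=-g_J(u_1)>0$, and let $G:(-s_1,\infty)\to(u_1,\infty)$ be the inverse of $g_J$.

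**Theorem 4.** *Consider either symmetric model with $J>1$.*

*(a) If $N$ is even, the system synchronizes almost surely if and only if $\alpha\ge1/G'(0)$. This threshold is $2(J-1)$ for $f_{\rm Tech}$. For $f_{\rm LogP}$ it is $1-J(1-u_0^2)$, where $u_0=\tanh(Ju_0)>0$.*

*(b) If $N=2k+1$, the system synchronizes almost surely if and only if*
$$\alpha>\max_{0<s<s_1}\frac{Ns}{(k+1)G(s)-kG(-s)}.$$

Thus, exactly at the threshold, even systems synchronize almost surely and odd systems do not.

### 1.4 Method

We couple the process with a slightly larger one whose law is close in total variation. If the gap between them decays exponentially, comparison with time shifts proves convergence. Otherwise, a deterministic theorem places a barrier between the two processes. This bounds their oscillation by a quantity of small expectation.

The strategy is modelled on Hirsch's limit set dichotomy and generic convergence theorem [H]. Comparison with shifts is borrowed from the sliding method [BN]. Lemma 6 is a Birkhoff–Dobrushin contraction estimate; see [S] for a discussion of this alignment of variations in smooth cooperative systems. The point here is that the estimate is independent of the Lipschitz constant.

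## 2. A deterministic separation theorem

### 2.1 Paths and barriers

By (2), $A\mathbf 1\le1$. Replacing $A$ by $A/2$, assume $A\mathbf 1\le1/2$. Extend $p$ to $\mathbb R^N$ by
$$p(x)=p(\pi x)+A(x-\pi x),$$
where $\pi$ is the coordinatewise projection onto $K$. Then (H) holds on $\mathbb R^N$, and $p$ maps $[-2,3]^N$ into $B=[-1,2]^N$.

Let $c\in(0,1]$ be the smallest entry of $e^{A-\mathrm{Id}}$. All paths below are locally Lipschitz, and differential inequalities hold almost everywhere. For $\delta\ge0$, variation of constants gives
$$d(t)\ge0,\quad \dot d+d\ge Ad-\delta\ \text{ on }[t,t+1]\quad\Longrightarrow\quad d(t+1)\ge c\,\sigma(d(t))-\delta.\tag{3}$$

Let $\nu>0$ be a constant or a function of time. We call $x$

- a *$\nu$-path* if $p(x-\nu)-\nu\le\dot x+x\le p(x+\nu)+\nu$;
- a *lower $\nu$-barrier* if $\dot x+x\le p(x-\nu)-\nu$;
- an *upper $\nu$-barrier* if $\dot x+x\ge p(x+\nu)+\nu$.

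A $\nu$-path is also a $\nu'$-path for every $\nu'\ge\nu$. A *fine path* is a $K$-valued $e^{-t/3}$-path on a half-line.

**Lemma 5.** *Let $x$ be a $\nu$-path. Let $d=x-y$ with $y$ a lower $\nu$-barrier, or $d=y-x$ with $y$ an upper $\nu$-barrier. If $d\gg0$ initially, then $d\gg0$ and $\dot d+d\ge Ad$ from then on.*

*Proof.* In the first case, as long as $d\ge0$,
$$\dot d+d\ge p(x-\nu)-p(y-\nu)\ge Ad\ge0.$$
So $e^td$ is nondecreasing, and no coordinate can reach zero. The second case is symmetric. ∎

For constant $\nu\le1$, let $p_\nu$ be the convolution of $p$ with a smooth probability density supported in $[-\nu,\nu]^N$, and put $F_\nu(x)=p_\nu(x)-x$. Then
$$Dp_\nu\ge A,\qquad p(x-\nu)\le p_\nu(x)\le p(x+\nu),\qquad p_\nu(B)\subset B.$$
Hence the flow of $F_\nu$ preserves $B$, its trajectories are $\nu$-paths, and $|F_\nu|\le3$ on $B$. Moreover,
$$\begin{aligned}\dot y\le F_\nu(y)-3\nu&\ \Longrightarrow\ y+2\nu\text{ is a lower $\nu$-barrier},\\ \dot y\ge F_\nu(y)+3\nu&\ \Longrightarrow\ y-2\nu\text{ is an upper $\nu$-barrier}.\end{aligned}\tag{4}$$

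### 2.2 Alignment along an ordered curve

Put $L=\lceil2e/c\rceil$. For an integer $m\ge1$, put $\tau=Lm+1$ and $\mu=6e^{-m}/c$.

**Lemma 6.** *Let $a,b\in B$ satisfy $b-a\ge e^{-m}$, and let $0<\nu\le1$. For $s\in[0,1]$, let $\phi(t,s)$ be the trajectory of $F_\nu$ starting at $a+s(b-a)$. Put $w=\partial_s\phi$. Then $w(t,s)\ge e^{-m-t}$. At time $\tau$, for every $s$, the ratios*
$$R_h=F_{\nu,h}(\phi)/w_h,\qquad 1\le h\le N,$$
*differ from each other by at most $\mu$.*

*Proof.* Fix $s$. Both $w$ and $F_\nu(\phi)$ solve $\dot u=(Dp_\nu(\phi)-\mathrm{Id})u$. Since $Dp_\nu\ge A\ge0$, we have $w(t)\ge e^{-t}w(0)$, and the propagator $\Phi_k$ from time $k$ to time $k+1$ has all entries at least $c$.

Put $\sigma_k=\sigma(w(k))$. Then $R(k+1)=\Pi_kR(k)$, where
$$(\Pi_k)_{ij}=\frac{(\Phi_k)_{ij}w_j(k)}{w_i(k+1)}\ge\frac{c\,w_j(k)}{\sigma_{k+1}}.$$
The matrix $\Pi_k$ is stochastic, and the lower bound does not depend on $i$. Writing $\operatorname{osc}R=\max_hR_h-\min_hR_h$, we obtain
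$$\operatorname{osc}R(k+1)\le(1-c\,\sigma_k/\sigma_{k+1})\operatorname{osc}R(k).$$
Also $\operatorname{osc}R(0)\le6e^m$.

Let $n=Lm$. If $\sigma_n\le e^m$, the arithmetic–geometric mean inequality gives
$$\sum_{k<n}\frac{\sigma_k}{\sigma_{k+1}}\ge n\Big(\frac{\sigma_0}{\sigma_n}\Big)^{1/n}\ge ne^{-2/L}\ge \frac ne\ge\frac{2m}c .$$
Therefore $\operatorname{osc}R(\tau)\le6e^me^{-2m}\le\mu$.

If $\sigma_n>e^m$, then $w(\tau)\ge ce^m$, so $|R(\tau)|\le3e^{-m}/c=\mu/2$. ∎

### 2.3 Separation

Put $M=3(L+3)$.

**Proposition 7.** *There is $m_0$ with the following property. Let $m\ge m_0$ be an integer, let $T=Mm$, and let $a,b\in B$ satisfy $b-a\ge e^{-m}$. Call a fine path on $[T,\infty)$ low if it starts $\le a$, and high if it starts $\ge b$. Then there are $z\in\mathbb R^N$ and $t_*\ge T$ such that one of the following holds.*

*(i) For all low $x$ and high $y$, we have $x(t)\le z\le y(t)$ for every $t\ge t_*$.*

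*(ii) For some constant $\nu\ge e^{-t_*/3}$, the constant path $z$ is a lower or an upper $\nu$-barrier, and $x(t_*)+\nu\le z\le y(t_*)-\nu$ for all low $x$ and high $y$.*

*Proof.* Put
$$\nu=e^{-T/3}=e^{-(L+3)m},\qquad\omega=e^{-m-\tau},\qquad m'=(L+2)m,$$
and let $T'=Mm'$ and $\tau'=Lm'+1$. Choose $m_0$ so that, for all $m\ge m_0$,
$$3\nu\le\mu\omega,\quad 3\mu m^2\le0.05,\quad 0.2\,\omega\ge e^{-m'},\quad T+\tau\le T',\quad T'+\tau'\le m^2 .$$
In particular, $\mu\tau\le0.05$ and $0.05\,\omega\ge9\nu$. Fine paths on $[T,\infty)$ are $\nu$-paths.

Take $\phi$ and $w$ from Lemma 6, so that $w\ge\omega$ up to time $\tau$. Put $\gamma(s)=\phi(\tau,s)$.

*Step 1: transport.* For $0\le t\le\tau$, the path $u(t)=\phi(t,0.95-\mu t)$ satisfies
$$\dot u=F_\nu(u)-\mu w\le F_\nu(u)-3\nu,\qquad u(0)+2\nu\ll b.$$
By (4) and Lemma 5, every high path satisfies $y(T+\tau)\ge\gamma(0.9)$. Symmetrically, every low path satisfies $x(T+\tau)\le\gamma(0.1)$.

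*Step 2: stop if there is a constant barrier.* Suppose that some $s\in[0.2,0.8]$ satisfies $F_\nu(\gamma(s))\ge3\nu$ or $F_\nu(\gamma(s))\le-3\nu$. Then (ii) holds with $t_*=T+\tau$ and $z=\gamma(s)+2\nu$ or $z=\gamma(s)-2\nu$, respectively.

*Step 3: otherwise, the curve can only be crossed slowly.* For each $s\in[0.2,0.8]$, one of the ratios $R_h$ is now less than $\mu$, and one is greater than $-\mu$. By Lemma 6,
$$-2\mu\gamma'(s)\le F_\nu(\gamma(s))\le2\mu\gamma'(s).$$
For $0.3\le s\le0.8$, it follows from (4) that
$$t\mapsto\gamma(s-0.05-3\mu t)+2\nu,\qquad 0\le t\le m^2,$$
is a lower $\nu$-barrier. It starts strictly below $\gamma(s)$. Lemma 5 and the symmetric argument give:

$(*)$ A $\nu$-path that is $\ge\gamma(s)$ at some time, with $0.3\le s\le0.8$, stays $\ge\gamma(s-0.1)$ for the next $m^2$ time units. A $\nu$-path that is $\le\gamma(s)$, with $0.2\le s\le0.7$, stays $\le\gamma(s+0.1)$ for the same duration.

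In particular, all low $x$ and high $y$ satisfy
$$x(t)\le\gamma(0.3),\qquad y(t)\ge\gamma(0.7)\qquad(T+\tau\le t\le T'+\tau').\tag{5}$$

*Step 4: iterate.* Repeat the construction at time $T'$, with $(a,b,m)$ replaced by $(\gamma(0.4),\gamma(0.6),m')$. These data are admissible because $0.2\,\omega\ge e^{-m'}$. By (5), low paths remain low and high paths remain high.

The new curve consists of endpoints of $\nu$-paths of duration $\tau'\le m^2$ that start between $\gamma(0.4)$ and $\gamma(0.6)$. By $(*)$, it lies in the box $[\gamma(0.3),\gamma(0.7)]$.

If the iteration ever stops in Step 2, then (ii) holds. Otherwise the successive boxes $[\gamma(0.3),\gamma(0.7)]$ are nested, so they have a common point $z$. The successive time intervals in (5) cover a half-line, so (i) holds. ∎

Define the asymptotic oscillation of a path by $D(x)=|\limsup x-\liminf x|$.

**Corollary 8.** *Let $x$ be a fine path.*

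*(a) It has no two limit points $u\ll u'$.*

*(b) Let $z$ be a constant vector, and let $d=x-z$ or $d=z-x$. If eventually $d\ge0$ and $\dot d+d\ge Ad-o(1)$, then $D(x)\le c^{-1}\liminf\sigma(d)$.*

*Proof.* (a) Suppose such points exist. Choose $u\ll a\ll b\ll u'$ and apply Proposition 7 with $m$ large. Forward shifts $x(\cdot+s)$ are fine paths. There are arbitrarily large $s$ for which the shift is low, and arbitrarily large $s$ for which it is high.

In case (i), $\limsup x\le z\le\liminf x$, which is a contradiction. In case (ii), suppose $z$ is a lower barrier. Lemma 5, applied to a high shift, gives $\liminf x\ge z$. But the low shifts give $x(t_*+s)\le z-\nu$ for arbitrarily large $s$, again a contradiction. The case of an upper barrier is symmetric.

(b) By (3), $d$ has a limit point all of whose coordinates are at least $c\limsup\sigma(d)$. It also has one all of whose coordinates are at most $\liminf\sigma(d)$. Part (a) therefore gives $c\limsup\sigma(d)\le\liminf\sigma(d)$. Finally, $D(x)\le\limsup\sigma(d)$. ∎

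## 3. Proof of Theorem 1

### 3.1 A monotone perturbation

Fix $\varepsilon\in(0,1]$ and let $\zeta_n=1/(\sqrt{n+3}\,\log(n+3))$. Write $X_n=Z_n$ and $P_n=p(X_n)$. Let $Y_n$ follow the same recursion from $Y_0=X_0$, with Bernoulli variables $I'_{n+1,h}$ of means
$$P'_{n,h}=p_h(Y_n)+\varepsilon\zeta_n\,p_h(Y_n)\big(1-p_h(Y_n)\big).$$
Generate $I_{n+1,h}$ and $I'_{n+1,h}$ from the same uniform variable. By induction, $X_n\le Y_n$, $P_n\le P_n'$ and $I_{n+1}\le I'_{n+1}$.

The relative entropy of Bernoulli$(u')$ with respect to Bernoulli$(u)$ is at most $(u'-u)^2/(u(1-u))$, and our perturbation vanishes when $u\in\{0,1\}$. By the chain rule, the law of $(Y_n)$ has relative entropy at most $N\varepsilon^2\sum\zeta_n^2=O(\varepsilon^2)$ with respect to the law of $(X_n)$. It is therefore absolutely continuous with respect to that law. By Pinsker's inequality, their total variation distance is $O(\varepsilon)$.

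Consider the bounded, monotone functional
$$H(X)=\sigma(\liminf X)+\sigma(\limsup X)+\liminf\sigma(X)+\limsup\sigma(X).$$
Then
$$\Delta:=H(Y)-H(X)\ge0,\qquad \mathbb E\Delta=O(\varepsilon).\tag{6}$$
Each of the four terms of $H$ increases by at most $\Delta$ when $X$ is replaced by $Y$.

### 3.2 Noise estimates

Put $t_n=-\sum_{k<n}\log(1-r_k)$. Then $t_{n+1}-t_n\sim1/n$ and $e^{t_n}=n^{1+o(1)}$. Regard $X,Y,P,P'$ as step functions of $t$, taking their $n$th values on $[t_n,t_{n+1})$. Define
$$\dot x+x=P,\qquad\dot y+y=P',\qquad x(0)=y(0)=Z_0,$$
and put
$$\xi=X-x,\qquad\eta=Y-y,\qquad d=y-x.$$
The paths $x$ and $y$ are $K$-valued and $1$-Lipschitz. Moreover, $d\ge0$ and $e^td$ is nondecreasing.

**Lemma 9.** *Almost surely, as $t\to\infty$ and uniformly in $0\le s\le1$,*
$$|\xi(t)|+|\eta(t)|\le e^{-t/2+o(t)},\tag{7}$$
$$|\xi(t+s)-\xi(t)|\le e^{-t/2+o(t)}(s+e^{-t})^{1/2},\tag{8}$$
$$|\eta(t)-\xi(t)|\le e^{-t/2+o(t)}(|d(t)|+e^{-t})^{1/2}.\tag{9}$$

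*Proof.* Let $a_k=e^{t_{k+1}}-e^{t_k}=k^{o(1)}$. The recursions show that
$$S_n:=e^{t_n}\xi(t_n)=\sum_{k<n}a_k(I_{k+1}-P_k)$$
is a martingale. So is $S'_n=e^{t_n}\eta(t_n)$. Within $[t_n,t_{n+1})$, the functions $\xi,\eta,d$ vary by $O(1/n)$.

Fix $\delta>0$. By Azuma's inequality and Borel–Cantelli, almost surely for all large $n$,
$$|S_n|+|S_n'|\le n^{1/2+\delta},\qquad |S_{n'}-S_n|\le n^\delta\sqrt{n'-n}\quad(n\le n'\le3n).$$
If $n$ and $n'$ are the indices corresponding to $t$ and $t+s$, then $n'\le3n$ for large $t$, and $n'-n=O(ns+1)$. Also
$$|\xi(t_{n'})-\xi(t_n)|\le e^{-t_n}\big(|S_{n'}-S_n|+(t_{n'}-t_n)|S_n|\big).$$
Since $\delta$ is arbitrary, (7) and (8) follow.

For (9), use Freedman's inequality [F]: a martingale $U$ started at zero, with increments bounded by $b$ and predictable quadratic variation $Q$, satisfies
$$\mathbb P(|U_n|\ge u,\ Q_n\le V)\le2\exp\big(-u^2/(2V+2bu)\big).$$
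Take $U=S'_h-S_h$. Up to time $n$, its increments are bounded by $b=\max_{k<n}a_k=n^{o(1)}$. Since $I'_{k+1,h}-I_{k+1,h}$ is Bernoulli,
$$Q_n\le b\sum_{k<n}a_k(P'_{k,h}-P_{k,h})=b\,e^{t_n}d_h(t_n).$$
Thus, uniformly in integers $j\ge1$,
$$\mathbb P\big(|U_n|\ge n^\delta\sqrt j,\ e^{t_n}d_h(t_n)\le j\big)\le2\exp(-n^{\delta-o(1)}).$$
Sum over $j\le e^{t_n}+1$ and apply Borel–Cantelli. Eventually $|U_n|\le n^\delta(e^{t_n}d_h(t_n)+1)^{1/2}$, which gives (9). ∎

By (7) and $\zeta_n=e^{-t_n/2+o(t_n)}$, both $x$ and $y$ are eventually fine paths. They have the same limit points as $X$ and $Y$, respectively.

### 3.3 The key inequality

We prove that, almost surely,
$$D(x)\le(1+c^{-1})\Delta.\tag{10}$$
Put $\kappa=1/(2M)$, and fix an outcome for which Lemma 9 holds.

**Case 1: $|d(t)|>e^{-\kappa t}$ for arbitrarily large $t$.** For all large times,
$$\dot d+d\ge p(Y)-p(X)\ge A(Y-X)\ge Ad-e^{-t/3}.$$
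Take a large $t$ with $|d(t)|>e^{-\kappa t}$, and choose the integer $m$ with $T=Mm\in[t+1,t+1+M)$. By (3) and the monotonicity of $e^td$,
$$d(T)\ge e^{-M}\big(ce^{-\kappa t}-e^{-t/3}\big)\ge e^{-2\kappa t}\ge e^{-m}.$$
Apply Proposition 7 to the points $x(T)$ and $y(T)$. One of the following three outcomes occurs for arbitrarily large $T$.

- *Alternative (i).* Then $\limsup x\le\liminf y$, so $D(x)\le\Delta$.

- *Alternative (ii) with a lower barrier.* Lemma 5 and Corollary 8(b), applied to $y-z$, give
$$cD(y)\le\liminf\sigma(y)-\sigma(z)\le\liminf\sigma(y)-\sigma(x(t_*)).$$
Since $t_*$ is arbitrarily large, $cD(y)\le\Delta$. Also $D(x)\le D(y)+\Delta$.

- *Alternative (ii) with an upper barrier.* The same argument, applied to $z-x$, gives
$$cD(x)\le\sigma(y(t_*))-\limsup\sigma(x).$$
Hence $cD(x)\le\Delta$.

Each outcome implies (10).

**Case 2: $|d(t)|\le e^{-\kappa t}$ for all large $t$.** We show that $D(x)=0$.

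By (2) and (7), both $u=x$ and $u=\mathbf 1-x$ satisfy $\dot u+u\ge Au-o(1)$. If either has $\liminf\sigma(u)=0$, Corollary 8(b) gives $D(x)=0$.

Otherwise, (3) shows that $x$ eventually stays in a compact subset of the open cube. So does $Y$, since $Y-x\to0$, and so does $p(Y)$, by (2). Put
$$\chi(t)=e^{-(1/2+\kappa/8)t}.$$
The definition of $P'$, together with (8) and (9), gives for all large $t$
$$P'(t)\ge p(Y(t))+\chi(t),\qquad|\eta(t)-\xi(t+s)|\le\chi(t)\quad(0\le s\le e^{-\kappa t/2}).\tag{11}$$

Since $\dot\chi+\chi\le\chi/2$, the derivative of $e^t(d-\chi)$ is eventually at least $e^t\chi/2$, whose integral diverges. We can therefore fix $T$ such that (11) holds on $[T,\infty)$ and $d(T)\gg\chi(T)$. Define
$$u_s(t)=y(t)-x(t+s)-\chi(t).$$
By continuity, there is $s_0>0$ such that $u_s(T)\gg0$ for $0\le s\le s_0$.

As long as $u_s(t)\ge0$ and $s\le e^{-\kappa t/2}$, the second part of (11) gives $Y(t)\ge X(t+s)$. The first part then gives
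$$\dot u_s+u_s\ge p(Y(t))-p(X(t+s))+\chi(t)/2\ge0.$$
Hence, for $s\le s_0$, the vector $u_s(t)$ stays positive as long as $s\le e^{-\kappa t/2}$. For all large $t$ we conclude that
$$x(t+s)\le y(t)\le x(t)+e^{-\kappa t}\qquad(0\le s\le e^{-\kappa t/2}).$$

Every $t'\in[t,t+1]$ is reached from $t$ in $O(e^{\kappa t/2})$ such steps, so
$$x(t')\le x(t)+O(e^{-\kappa t/2}).$$
Summing a geometric series extends this bound to all $t'\ge t$. Thus $\limsup x\le\liminf x$, and (10) is proved.

### 3.4 Conclusion

By (6) and (10), $\mathbb E D(X)=O(\varepsilon)$. The law of $X$ does not depend on $\varepsilon$, so $D(X)=0$ almost surely.

If $p$ is continuous at $Z_\infty$, then $\dot x\to F(Z_\infty)$, and this limit must vanish. Finally, $kr_k\to1$ gives
$$I_{k+1}=kZ_{k+1}-(k-1)Z_k+o(1).$$
Summing proves convergence of the empirical means. ∎

## 4. Proof of Theorem 2

By Theorem 1, the support is contained in the closed set of equilibria. Fix an interior equilibrium $z^*$, with $\lambda,v,\ell$ as in Section 1.3. In this section, "barrier" means $e^{-t/3}$-barrier.

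Suppose $\lambda=0$. Then $-v/8\le DF(z)v\le v/8$ near $z^*$. If $z$ is near $z^*$ and $F(z)\ge0$, the path $u=z+e^{-t/4}v$ therefore satisfies
$$F(u)-\dot u\ge e^{-t/4}v/8$$
for large $t$. Since $p$ is Lipschitz and $e^{-t/3}=o(e^{-t/4})$, this and the symmetric estimate give
$$\begin{aligned}F(z)\ge0&\ \Longrightarrow\ z+e^{-t/4}v\text{ is a lower barrier},\\F(z)\le0&\ \Longrightarrow\ z-e^{-t/4}v\text{ is an upper barrier}.\end{aligned}\tag{12}$$
These statements hold for all $z$ near $z^*$, on a half-line that does not depend on $z$.

### 4.1 Non-repelling equilibria lie in the support

Let $z^*$ be non-repelling. Arbitrarily near $z^*$ there are points $z^-\ll z^+$, together with a lower barrier tending to $z^-$ and an upper barrier tending to $z^+$:

- If $\lambda<0$, take $z^\pm=z^*\pm\delta v$ with $\delta$ small. Then $F(z^-)\gg0\gg F(z^+)$, so the constant paths are barriers for large $t$.
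- If $\lambda=0$, then $0$ is not an upcrossing of $\psi$. So there are arbitrarily small $s^-<s^+$, one of them zero, with $\psi(s^-)\ge0\ge\psi(s^+)$. Take $z^\pm=\Gamma(s^\pm)$ and use (12).

Let $z^0$ be the midpoint of $z^-$ and $z^+$. Choose a ball $O$ around $z^0$ that lies strictly between the two barriers at all large times.

We claim that $\mathbb P(Z_n\in O)>0$ for every large $n$. Since $r_n<1$, positive coordinates stay positive, and coordinates below $1$ stay below $1$. At a boundary state other than an equilibrium, (2) and irreducibility allow another coordinate to enter $(0,1)$ with positive probability. The process therefore reaches the open cube with positive probability.

In the open cube, every value of $I_{k+1}$ has positive probability. The choices $I_{k+1,h}=\mathbf 1\{Z_{k,h}<z^0_h\}$ give
$$|Z_{k+1}-z^0|\le\max\{(1-r_k)|Z_k-z^0|,\ r_k\}.$$
They drive the process to $z^0$, uniformly in its starting point. This proves the claim.

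Now restart the equation $\dot x+x=P$ from $x(t_n)=Z_n$. By Azuma's inequality, for large $n$ the event
$$e^{-t_k}|S_k-S_n|\le k^{-2/5}\quad\text{for all }k\ge n$$
has conditional probability at least $1/2$, whatever the past. On this event the restarted path is fine on $[t_n,\infty)$. If also $Z_n\in O$, Lemma 5 keeps it between the barriers. Hence $\mathbb P(z^-\le Z_\infty\le z^+)>0$, and $z^*$ lies in the support.

### 4.2 Repelling equilibria do not lie in the support

**Lemma 10.** *If $z^*$ is repelling and $\lambda=0$, every fine path that converges to $z^*$ does so exponentially fast.*

*Proof.* Write $x-z^*=sv+u$ with $\ell\cdot u=0$. The eigenvalues of $DF(z^*)$ on $\ell^\perp$ have negative real parts. Choose an inner product on $\ell^\perp$ and $b\in(0,1/4)$ such that
$$\langle DF(z^*)u,u\rangle\le-2b\|u\|^2.$$
Since $\dot x=F(x)+O(e^{-t/3})$,
$$|\dot s|\le o(|s|+\|u\|)+O(e^{-t/3}),$$
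$$\tfrac{d}{dt}\|u\|\le-2b\|u\|+o(|s|+\|u\|)+O(e^{-t/3}).$$

Fix $\delta>0$ such that $\|u\|\le2\delta$ implies $-v/2\le u\le v/2$. The function $\Theta=\|u\|-\delta|s|$ eventually satisfies $\dot\Theta\le-b\Theta+O(e^{-t/3})$. Therefore, for some $C>0$,
$$\|u\|\le\delta|s|+Ce^{-bt}.$$

Suppose that $s(t)\ge(C/\delta)e^{-bt}$ at a sufficiently large time $t$. Then $\|u(t)\|\le2\delta s(t)$, so
$$x(t)\ge z^*+s(t)v/2\gg z^*+e^{-t/4}v.$$
Hence $x(t)\gg\Gamma(s')+e^{-t/4}v$ for some small $s'>0$. Since $\psi(s')>0$, (12) and Lemma 5 keep $x$ above $\Gamma(s')\gg z^*$ forever. This contradicts $x\to z^*$.

Negative values of $s$ are treated symmetrically. Thus $|s|+\|u\|=O(e^{-bt})$. ∎

Let $z^*$ be repelling, and use the coupling of Section 3. By Theorem 1 and absolute continuity, both $X$ and $Y$ converge almost surely. We claim that a small open ball $V$ around $z^*$, independent of $\varepsilon$, satisfies
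$$\mathbb P(X_\infty\in V,\ Y_\infty\in V)=0.\tag{13}$$
This suffices. Indeed, $\mathbb E|Y_\infty-X_\infty|\le\mathbb E\Delta\to0$ as $\varepsilon\to0$, and $V$ is open, so (13) forces $\mathbb P(X_\infty\in V)=0$.

Take $V$ with closure in the open cube, and suppose both limits lie in $V$. The perturbation $P'-p(Y)$ is then at least $e^{-t/2-o(t)}$. Integrating $\dot d+d\ge P'-p(Y)$ shows that $d\ge e^{-2t/3}$ eventually. By (9),
$$Y-X=d+o(|d|).$$

Given $\delta>0$, we have $\ell^\top Dp\ge(1+\lambda-\delta)\ell^\top$ on a small ball around $z^*$. If both processes eventually stay in that ball, then for large $t$
$$\frac d{dt}(\ell\cdot d)\ge\ell\cdot\big(p(Y)-p(X)\big)-\ell\cdot d\ge(\lambda-2\delta)\,\ell\cdot d.\tag{14}$$

If $\lambda>0$, take $\delta=\lambda/4$ and choose $V$ inside the corresponding ball. Then (14) contradicts the boundedness of $d$.

If $\lambda=0$, all nearby equilibria lie on $\Gamma$, so the upcrossing condition makes $z^*$ isolated. Choose $V$ containing no other equilibrium. Then both limits equal $z^*$, so (14) holds eventually for every $\delta>0$. Thus $d$ does not decay exponentially, which contradicts Lemma 10 applied to $x$ and $y$.

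This proves (13) and the description of the support. Almost sure synchronization means that the support lies in the diagonal. Since all off-diagonal equilibria are interior, the last assertion of Theorem 2 follows. ∎

## 5. The mean-field model

### 5.1 Proof of Corollary 3

Here $F_h(z)=\alpha\bar z-g(z_h)$, so $z$ is an equilibrium exactly when $g(z_h)=\alpha\bar z$ for all $h$. The eigenvector equation reads $(\lambda+g'(z_h))v_h=\alpha\bar v$. Hence
$$\lambda+g'(z_h)>0\quad\text{for all }h,\qquad\frac\alpha N\sum_h\frac1{\lambda+g'(z_h)}=1.$$
If some $g'(z_h)\le0$, then $\lambda>0$. Otherwise $\lambda$ has the sign of
$$\Psi'(\alpha\bar z)=\frac\alpha N\sum_h\frac1{g'(z_h)}-1.$$
When $\lambda=0$, the map $s\mapsto(G_h(s))_h$ is an increasing parametrization of $\Gamma$, and $F=\Psi(s)\mathbf 1$ along it. So, when all $g'(z_h)>0$, the point $z$ is repelling exactly when $\alpha\bar z$ is an upcrossing of $\Psi$. Apply Theorem 2. ∎

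### 5.2 Proof of Theorem 4

Put $u_h=R(2z_h-1)$, with $R=1$ for $f_{\rm Tech}$ and $R=1/\rho$ for $f_{\rm LogP}$. The vector field becomes $\alpha\bar u-g_J(u_h)$, and the criterion of Corollary 3 keeps its form.

Every real solution of the equilibrium equations lies in the open cube $(-R,R)^N$. Indeed, $U=\max_h|u_h|$ satisfies $g_J(U)\le\alpha U$. On the other hand, $g_J(u)/u$ increases on $(0,\infty)$, and $g_J(R)>\alpha R$ because $f(1)<1$.

*Shape of $G$.* We have $G''<0$, because $g_J''>0$ on $(0,\infty)$. We also have $G'''>0$, which is equivalent to $3(g_J'')^2-g_J'g_J'''>0$ on $(u_1,\infty)$. For the cubic, this expression equals $10J^2u^2+2J(J-1)$. For the logit, with $t=\tanh(Ju)$ and $S=1-t^2$, it equals
$$2J^3S\,\big[6JSt^2-(1-JS)(1-3t^2)\big].$$
This is positive because $0<1-JS<t^2$ and $1-3t^2<S$.

*Reduction to one variable.* Consider an off-diagonal equilibrium with all $g_J'(u_h)>0$. For some $|s|<s_1$ and $j\in\{1/N,\dots,(N-1)/N\}$, a fraction $j$ of its coordinates equal $G(s)$ and the others equal $-G(-s)$. By Corollary 3, synchronization therefore fails with positive probability exactly when one of the functions
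$$\Psi_j(s)=\alpha\big(jG(s)-(1-j)G(-s)\big)-s$$
has a zero in $(-s_1,s_1)$ that is not an upcrossing. Since $\Psi_{1-j}(-s)=-\Psi_j(s)$, it suffices to consider $s\ge0$.

The function $\Psi_{1/2}$ is odd. It is strictly convex on $[0,s_1)$, because $G'''>0$. Also,
$$\Psi_j(s)=\Psi_{1/2}(s)+\alpha(j-\tfrac12)\big(G(s)+G(-s)\big),$$
and $G(s)+G(-s)$ is positive and decreasing for $s\ge0$. There are three kinds of zeros.

1. If $s=0$, then $j=1/2$. This zero is an upcrossing exactly when $\alpha G'(0)\ge1$.
2. If $s>0$ and $j\le1/2$, then $\Psi_{1/2}(s)\ge0$. Strict convexity gives $\Psi_j'(s)\ge\Psi_{1/2}'(s)>0$, so the zero is an upcrossing.
3. If $s>0$ and $j>1/2$, then $\Psi_{1/2}(s)<0$, which forces $\alpha G'(0)<1$.

For even $N$, a zero that is not an upcrossing therefore exists exactly when $\alpha G'(0)<1$. Evaluating $g_J'$ at the positive zero of $g_J$ gives the formulas in (a).

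For $N=2k+1$, only zeros of the third kind matter. Put $j_0=(k+1)/N$. Since $\Psi_j$ increases with $j$, such a zero forces $\Psi_{j_0}(s)\le0$ for some $s\in(0,s_1)$. Conversely, suppose this inequality holds somewhere. Since $\Psi_{j_0}(0)>0$, the function $\Psi_{j_0}$ has a first positive zero, and that zero is not an upcrossing.

Finally, $\Psi_{j_0}(s)\le0$ says that $\alpha$ is at most the quotient in (b). This quotient is positive and tends to $0$ as $s\downarrow0$. It decreases near $s_1$, where $G'(-s)\to\infty$. Its maximum is therefore attained in $(0,s_1)$, and (b) follows. ∎
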